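\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Rs}{\mathbb{R}_*}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\title{Self-similar profiles and long-time asymptotics for coagulation equations with injection at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Smoluchowski's equation with a source of small clusters and a homogeneous kernel comparable to $x^{\gamma+\lambda}y^{-\lambda}+y^{\gamma+\lambda}x^{-\lambda}$. When $\gamma+2\lambda\ge1$, the large clusters are expected to follow a coagulation equation with a non-local transport term. Cristian, Ferreira, Franco and Vel\'azquez decided when this equation has self-similar solutions, except on the half-line $\gamma+2\lambda=1$, $\gamma\le-1$. We prove that on this half-line there is a continuum of them. Hence they exist if and only if $\gamma>-1$ or $\gamma+2\lambda=1$. For kernels with the usual normalized asymptotics, the moment of order $\gamma+\lambda$ of the new profiles takes exactly the values in $(0,1]$, while the stationary problem for the small clusters is solvable exactly for the values in $[1,\infty)$. We also derive the equation with transport from the original equation on the whole line $\gamma+2\lambda=1$, and we prove that for $\gamma\le-1$ the dynamics selects the value $1$. For the kernel $1/x+1/y$ we obtain convergence to a unique profile.
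\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Aim of the paper}
This paper concerns the coagulation equation with injection
\begin{equation}\label{eq:main}
\partial_tf=\mathbb K[f]+\eta,
\end{equation}
where $f(t,x)$ is the concentration of clusters of size $x$, the source $\eta\ge0$ has $\int x\,\eta(\der x)=1$, and
\[
\mathbb K[f](x)=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,\der y-f(x)\int_0^\infty K(x,y)f(y)\,\der y .
\]
The kernel $K$ is always continuous on $(0,\infty)^2$, symmetric and homogeneous of degree $\gamma$. For some $0<c_2\le c_1$ it satisfies
\begin{equation}\label{eq:K}
c_2\le\frac{K(x,y)}{x^{\gamma+\lambda}y^{-\lambda}+y^{\gamma+\lambda}x^{-\lambda}}\le c_1,\qquad
\gamma<1,\quad\gamma+\lambda<1,\quad\gamma+2\lambda\ge1 .
\end{equation}

For $0\le\gamma+2\lambda<1$, equation \eqref{eq:main} has stationary solutions, and the corresponding self-similar profiles were constructed in \cite{FFV}. In the range \eqref{eq:K} there are no stationary solutions \cite{FLNV,Lau}, because the injected clusters are absorbed directly by much larger ones. Cristian, Ferreira, Franco and Vel\'azquez \cite{CFFV} argued formally that the large clusters then obey
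\begin{equation}\label{eq:outer}
\partial_tF+\frac{\partial_x(x^{\gamma+\lambda}F)}{M_{\gamma+\lambda}(F)}=\mathbb K[F],\qquad M_s(F):=\int_0^\infty x^sF(\der x),
\end{equation}
and they studied its solutions of the form
\begin{equation}\label{eq:ansatz}
F(t,x)=t^{-\frac{3+\gamma}{1-\gamma}}\,\Phi\big(x\,t^{-\frac2{1-\gamma}}\big).
\end{equation}
Their main results \cite[Theorems 3.3 and 3.5]{CFFV}, under \eqref{eq:K} and for profiles in the sense of Definition \ref{def:profile} below, are as follows.
\begin{itemize}
\item[(a)] For $\gamma>-1$ there is a profile $\Phi$, and the one constructed vanishes near the origin.
\item[(b)] For $\gamma\le-1$ and $\gamma+2\lambda>1$ there is no profile.
\item[(c)] For $\gamma\le-1$ and $\gamma+2\lambda=1$ there is no profile with $\int_0^1x^{-\lambda}\Phi(\der x)<\infty$.
\end{itemize}
They left three questions open in the critical case $\gamma+2\lambda=1$. The first is whether the integrability condition in (c) can be removed. The second is whether all profiles vanish near the origin. The third is the solvability of
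\begin{equation}\label{eq:inner}
\mathbb K[f]-Mx^{-\lambda}f+\eta=0,
\end{equation}
which should describe the small clusters when $M=M_{\gamma+\lambda}(\Phi)$. On the basis of formal asymptotics, Ferreira, Franco, Lukkarinen, Nota and Vel\'azquez \cite{FFLNV} conjectured that profiles violating the condition in (c) may exist, and that \eqref{eq:inner} is solvable exactly when $M$ is at least some critical value.

We answer the three questions, and we relate the answers to the solutions of \eqref{eq:main}. Let $\gamma+2\lambda=1$.
\begin{itemize}
\item Profiles exist for every $\gamma<1$ and every kernel satisfying \eqref{eq:K}. With (a) and (b), this completes the classification.
\end{itemize}
Suppose in addition that $K(x,y)\sim x^{-\lambda}y^{\gamma+\lambda}$ as $x/y\to0$, which is the condition under which \eqref{eq:outer} was derived.
\begin{itemize}
\item For $\gamma\le-1$, the values of $M_{\gamma+\lambda}(\Phi)$ fill exactly the interval $(0,1]$, and no profile vanishes near the origin. Profiles that do not vanish near the origin also occur for some kernels with $\gamma>-1$.
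\item Equation \eqref{eq:inner} is solvable if and only if $M\ge1$.
\item The rescaled solutions of \eqref{eq:main} are precompact, and their limit points solve \eqref{eq:outer}. For $\gamma\le-1$, every limit point has $M_{\gamma+\lambda}=1$ at almost all times.
\item For $K=1/x+1/y$ the rescaled solution converges to the unique profile with $M_{\gamma+\lambda}=1$.
\end{itemize}
To our knowledge, the link between \eqref{eq:main} and \eqref{eq:outer} was previously only formal. For general kernels we do not prove that the limit point is unique or self-similar, nor that $M_{\gamma+\lambda}(\Phi)$ determines $\Phi$.

The critical case has also been studied in the physics literature. Krapivsky and Connaughton \cite{KC} predicted logarithmic corrections to the size distribution for $\gamma=0$, $\lambda=1/2$, and Theorem \ref{thm:prop} exhibits such a correction in the profile. For $K=1/x+1/y$, Krapivsky, Mendes and Redner \cite{KMR} predicted that the number of clusters grows like $(\log t/\log\log t)^{1/2}$. Theorem \ref{thm:dyn} shows that this number is in fact bounded, and that its time average tends to $2$.

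\subsection{Notation and plan of the paper}
We write $\Rs=(0,\infty)$ and $s_+=\max\{s,0\}$. Measures are non-negative Radon measures, and $\|g\|$ is the total mass of $g$. Vague convergence refers to test functions in $C_c(\Rs)$, and weak convergence to bounded continuous ones. The constant $C$ may change from line to line. We fix a non-increasing $\chi\in C^1([0,\infty))$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

Section \ref{sec:formal} gives a formal explanation of the threshold $M=1$. The results are stated in Section \ref{sec:main}, and Section \ref{sec:ideas} contains an outline of the proofs and the basic identities. The profiles are constructed in Section \ref{sec:ex} and analysed in Section \ref{sec:prop}. Sections \ref{sec:inner} and \ref{sec:dyn} treat \eqref{eq:inner} and \eqref{eq:main}, respectively.

\section{Asymptotic description of the long time behavior}\label{sec:formal}
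This section is heuristic and is not used in the proofs. The splitting into small and large clusters follows \cite{CFFV,FFLNV}.

Let $\gamma+2\lambda=1$, let $\Phi$ be a profile, and put $M=M_{1-\lambda}(\Phi)$ and $G(z)=\int_0^zx^{1-\lambda}\Phi(\der x)$. For small $z$, the clusters below $z$ gain mass at rate $G/M$ by condensation. They lose mass at rate $zG'/M$ by growing past $z$, and at rate $MG$ by absorption into large clusters. Therefore
\[
zG'\simeq(1-M^2)G .
\]
A non-zero solution tending to $0$ at the origin requires $M\le1$. Its amplitude is free, which suggests a one-parameter family of profiles.

For a solution of \eqref{eq:inner}, the mass balance gives $M_{1-\lambda}(f)=1/M$. The same reasoning for the tail $H(z)=\int_z^\infty x^{1-\lambda}f(\der x)$ gives $-zH'\simeq(M^2-1)H$, which requires $M\ge1$. The two descriptions can thus be matched only if $M=1$. In that case the small and the large clusters each contribute $1$ to $M_{1-\lambda}(f(t))$.

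\section{Setting and main results}\label{sec:main}
We use the notion of profile of \cite[Definition 3.1]{CFFV}.

\begin{definition}\label{def:profile}
A self-similar profile is a measure $\Phi$ on $\Rs$ with $0<M_{\gamma+\lambda}(\Phi)<\infty$ and $\int_{(0,1)}x^{1-\lambda}\Phi(\der x)<\infty$ such that, for all $\varphi\in C_c^1(\Rs)$,
\begin{multline*}
\int\Big[\Big(\frac{2x}{1-\gamma}-\frac{x^{\gamma+\lambda}}{M_{\gamma+\lambda}(\Phi)}\Big)\varphi'(x)-\frac{1+\gamma}{1-\gamma}\varphi(x)\Big]\Phi(\der x)\\
=\frac12\iint K(x,y)[\varphi(x+y)-\varphi(x)-\varphi(y)]\Phi(\der x)\Phi(\der y).
\end{multline*}
We call $\Phi$ regular if it vanishes on some interval $(0,r)$, and singular otherwise.
\end{definition}

\begin{theorem}[Classification]\label{thm:class}
Assume \eqref{eq:K}. A self-similar profile exists if and only if $\gamma>-1$ or $\gamma+2\lambda=1$.
\end{theorem}

For $\gamma+2\lambda>1$ this is (a) and (b) above. \emph{From now on $\gamma+2\lambda=1$.} Thus $\lambda>0$, and we set
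\[
a=\gamma+\lambda=1-\lambda,\qquad b(x,y)=\frac{(xy)^\lambda}{x+y}K(x,y)\in[c_2,c_1].
\]
Note that $\gamma\le-1$ is equivalent to $a\le0$. Let $b_*$ and $b^*$ be the lower and upper limits of $b(x,y)$ as $x/y\to0$. Some statements require
\begin{equation}\label{eq:A}
b_*=b^*=1 .
\end{equation}
We also define
\begin{equation}\label{eq:theta}
\vartheta=\inf_{x,y>0}\frac{K(x,y)[x^a+y^a-(x+y)^a]}{x^ay^\gamma+y^ax^\gamma},\qquad m_K=\sqrt{a_+/\vartheta}.
\end{equation}
For $x\le y$ we have $x^a+y^a-(x+y)^a\ge(1-a_+)x^a$, and hence $\vartheta\ge c_2(1-a_+)/2>0$. Letting $x/y\to0$ shows that $\vartheta\le1$ under \eqref{eq:A}. The number $m_K$ vanishes exactly when $\gamma\le-1$.

\begin{theorem}[Existence and range of the moment]\label{thm:ex}
\leavevmode
\begin{enumerate}
\item For every $0<M\le(b^*)^{-1/2}$ there is a profile with $M_a(\Phi)=M$ or a regular profile with $M_a(\Phi)>M$.
\item Regular profiles satisfy $M_a(\Phi)\le m_K$. Singular profiles satisfy $M_a(\Phi)\le(b_*)^{-1/2}$.
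\end{enumerate}
In particular, every $M\in(m_K,(b^*)^{-1/2}]$ is attained by a singular profile. If $\gamma\le-1$ and \eqref{eq:A} holds, the set of values of $M_a(\Phi)$ is exactly $(0,1]$.
\end{theorem}

\begin{theorem}[Properties of the profiles]\label{thm:prop}
Let $\Phi$ be a profile, $M=M_a(\Phi)$ and $G(z)=\int_{(0,z]}x^a\Phi(\der x)$.
\begin{enumerate}
\item $M_1(\Phi)=1$, and $\int_1^\infty e^{sx}\Phi(\der x)<\infty$ for some $s>0$.
\item $\Phi$ is regular if and only if $M_{-\lambda}(\Phi)<\infty$. It then vanishes on $(0,\rho)$, where $\rho=(\lambda/M)^{1/\lambda}$.
\item If $\Phi$ is singular and \eqref{eq:A} holds, then $G$ is regularly varying at $0$ with index $1-M^2$. If moreover $M=1$ and $|b(x,y)-1|\le C(x/y)^\alpha$ for $x\le y$ and some $\alpha>0$, then $G(z)\sim1/\log(1/z)$ as $z\to0$.
\end{enumerate}
\end{theorem}

In the remaining results, $\eta$ is a measure supported in an interval $[1,L]$ with $M_1(\eta)=1$.

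\begin{theorem}[The equation for the small clusters]\label{thm:inner}
Assume \eqref{eq:A} and let $M>0$. There is a measure $f$ on $\Rs$ with $M_a(f)<\infty$ that solves \eqref{eq:inner}, tested against $C^1_c(\Rs)$, if and only if $M\ge1$.
\end{theorem}

By a solution of \eqref{eq:main} we mean a measurable family $(f(t))_{t\ge0}$ of measures on $[1,\infty)$, with $M_1(f(t))$ locally bounded, that satisfies the time-integrated equation tested against bounded Borel functions. This includes the discrete equation with monomer input. For the existence theory see, for instance, \cite{EM}. If $\gamma\le-1$, then $K$ is bounded on $[1,\infty)^2$ and Picard iteration gives a unique solution. For $T>0$ we put
\[
f_T(\tau,x)=T^{\frac{3+\gamma}{1-\gamma}}f\big(T\tau,T^{\frac2{1-\gamma}}x\big),
\]
understood as a rescaling of measures.

\begin{theorem}[Long time behavior]\label{thm:dyn}
Assume \eqref{eq:A}, let $f$ solve \eqref{eq:main}, and put $A=\max\{1,m_K\}$.
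\begin{enumerate}
\item $\sup_{t\ge0}M_a(f(t))<\infty$.
\item Every sequence $T\to\infty$ has a subsequence along which $f_T(\tau)\to F(\tau)$ vaguely, locally uniformly in $\tau\ge0$. The limit is a weak solution of \eqref{eq:outer} with $M_1(F(\tau))=\tau$, and $A^{-1}\le M_a(F(\tau))\le A$ for a.e.\ $\tau$.
\item If $m_K\le1$, in particular if $\gamma\le-1$, then $M_a(F(\tau))=1$ for a.e.\ $\tau$, and
\[
\lim_{T\to\infty}\frac1T\int_0^TM_a(f(t))\,\der t=2 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence for $\gamma=-1$, $\lambda=1$]\label{thm:solv}
Let $K(x,y)=1/x+1/y$. For every $M\in(0,1]$ there is exactly one profile $\Phi_M$ with $M_0(\Phi_M)=M$, and there are no other profiles. For every solution of \eqref{eq:main},
\[
\lim_{t\to\infty}\int\varphi(x/t)\,f(t,\der x)=\int\varphi\,\der\Phi_1\qquad\text{for all }\varphi\in C_c(\Rs).
\]
\end{theorem}

\begin{remark}
Let $K=\sqrt{x/y}+\sqrt{y/x}$, so that $\gamma=0$. For $x+y=1$ and $u=\sqrt x+\sqrt y\in(1,\sqrt2]$, the quotient in \eqref{eq:theta} equals $2/(u^2+u)$. Hence $\vartheta=2-\sqrt2$ and $m_K^2=(2+\sqrt2)/4<1$. This kernel therefore has a continuum of singular profiles. Moreover, by Theorem \ref{thm:dyn}, none of its regular profiles can describe the long time behavior of \eqref{eq:main}. This applies in particular to the profile constructed in \cite{CFFV}.
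\end{remark}

\section{Main ideas of the proofs}\label{sec:ideas}
\subsection{Outline}
We work with the measure $g=x^af$, for which the collision operator is a bounded quadratic form in the critical case.

To construct profiles, we discretize the equation in the spirit of Fournier and Lauren\c cot \cite{FL}. We add a source at the smallest size, whose strength adjusts itself so that $\|g\|$ is close to $M$. In the limit, an atom of mass $\ell$ could form at the origin. Since the source is non-negative, the mass balance near the origin gives $\ell/M\le b^*\ell(M-\ell)$. This forces $\ell=0$ when $b^*M^2\le1$. A similar argument at infinity solves \eqref{eq:inner} when $M\ge1$.

For \eqref{eq:main}, a maximum principle in the variables (scale, time) shows that the $g$-mass of the large clusters is asymptotically at most $A$. The small clusters must then have $g$-mass at least $1/A$ on average, in order to dispose of the injected mass. They feed the clusters of intermediate size at that rate, and the large clusters must be able to absorb the result. This gives the lower bound.

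\subsection{Basic identities}
For a function $\varphi$ and a finite measure $g$ we set
\[
D_\varphi(x,y)=\Big(\frac1x+\frac1y\Big)[\varphi(x+y)-\varphi(x)-\varphi(y)],\qquad Q(g,\varphi)=\frac12\iint bD_\varphi\,\der g\,\der g .
\]
Then $Q(x^af,\varphi)$ is the weak form of $\mathbb K[f]$. For $x\le y$,
\begin{equation}\label{eq:D}
D_\varphi(x,y)=\Big(1+\frac xy\Big)\Big[\frac{\varphi(x+y)-\varphi(y)}x-\frac{\varphi(x)}x\Big].
\end{equation}
Hence $|D_\varphi|\le2|\varphi|_*$, where $|\varphi|_*=\operatorname{Lip}(\varphi)+\sup|\varphi(x)/x|$. Symmetry and \eqref{eq:theta} give, respectively,
\begin{gather}
Q(g,x\psi)=\iint b\Big(1+\frac xy\Big)[\psi(x+y)-\psi(x)]\,g(\der x)g(\der y),\label{eq:Qpsi}\\
bD_{x^a}(x,y)\le-\vartheta\,(x^{-\lambda}+y^{-\lambda}).\label{eq:Da}
\end{gather}

Let $\mathcal D$ consist of the $\varphi\in C^1([0,\infty))$ with $\varphi(0)=0$ and $\varphi'$ bounded. Let $\mathcal D_c$ be the subset of those with bounded support. By \eqref{eq:D}, for $\varphi\in\mathcal D$ the function $D_\varphi$ extends continuously to $[0,\infty)^2$, with
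\begin{equation}\label{eq:axis}
D_\varphi(0,y)=\varphi'(y)-\varphi'(0).
\end{equation}
Under \eqref{eq:A}, $bD_\varphi$ extends continuously with the same boundary values.

We shall often use $\varphi_\beta(x)=x\chi(x/\beta)$. The quantity $|\varphi_\beta|_*$ does not depend on $\beta$, and $D_{\varphi_\beta}\le0$. On $\Rs^2$ we have $D_{\varphi_\beta}\to0$ pointwise, both as $\beta\to0$ and as $\beta\to\infty$.

Finally, $2/(1-\gamma)=1/\lambda$ and $(1+\gamma)/(1-\gamma)=a/\lambda$. So $\Phi$ is a profile exactly when $g=x^a\Phi$ is finite, non-zero, and satisfies
\begin{equation}\label{eq:g}
\int(S\varphi-c\varphi')\,\der g=Q(g,\varphi),\qquad S\varphi:=\frac x\lambda(x^{-a}\varphi)',
\end{equation}
for all $\varphi\in C_c^1(\Rs)$, with $c=1/\|g\|$. Note that $|S\varphi|\le C|\varphi|_*x^\lambda$.

\section{Existence of self-similar profiles}\label{sec:ex}
\subsection{Stationary solutions of a truncated equation}
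\begin{lemma}\label{lem:zero}
Let $\Sigma=\{v\in[0,\infty)^d:w\cdot v\le R\}$, with $w_i>0$ and $R>0$. Let $\mathcal F:\Sigma\to\mathbb R^d$ be continuous. Assume that $\mathcal F_i(v)\ge0$ when $v_i=0$, and that $w\cdot\mathcal F(v)\le0$ when $w\cdot v=R$. Then $\mathcal F$ has a zero.
\end{lemma}
\begin{proof}
By Brouwer's theorem, some $v\in\Sigma$ is the nearest-point projection of $v+\mathcal F(v)$ onto $\Sigma$. Thus $\mathcal F(v)\cdot(v'-v)\le0$ for all $v'\in\Sigma$. The assumptions allow the choice $v'=v+s\mathcal F(v)$ for small $s>0$, which gives $\mathcal F(v)=0$.
\end{proof}

Fix $M>0$ and put $c=1/M$. For $n\ge2$ let $\eps=1/n$ and $\Lambda_n=\{\eps,2\eps,\dots,n\}$. We identify measures on $\Lambda_n$ with vectors. Given $\theta:\Lambda_n\to\mathbb R$, let $\varphi=x^a\theta$ on $\Lambda_n$ and $\varphi=0$ on $(n,\infty)$. Set
\[
\partial_\eps\varphi(x)=\frac{\varphi(x+\eps)-\varphi(x)}\eps,\qquad S_\eps\varphi(x)=\frac{x-\eps}\lambda\,\frac{\theta(x)-\theta(x-\eps)}\eps,
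\]
with $S_\eps\varphi(\eps)=0$. We define a vector field $\mathcal F$ by
\begin{equation}\label{eq:F}
\mathcal F(g)\cdot\theta=Q(g,\varphi)+\int(c\,\partial_\eps\varphi-S_\eps\varphi)\,\der g+\sigma(g)\frac{\varphi(\eps)}\eps,\qquad\sigma(g)=n(M-\|g\|)_+ .
\end{equation}

\begin{proposition}\label{prop:trunc}
There are measures $g_n$ on $\Lambda_n$ with $\mathcal F(g_n)=0$ such that $\|g_n\|$, $\sigma_n:=\sigma(g_n)$ and $M_\lambda(g_n)$ are bounded in $n$. For every $\varphi\in\mathcal D_c$,
\begin{equation}\label{eq:approx}
Q(g_n,\varphi)+\int(c\varphi'-S\varphi)\,\der g_n+\sigma_n\varphi'(0)\to0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\theta$ be the indicator of a site where $g$ vanishes. Then all terms in \eqref{eq:F} are non-negative. Next take $\theta=1$. Replacing $\varphi$ by $0$ beyond $n$ only decreases \eqref{eq:F}, and $\partial_\eps x^a\le a_+x^{-\lambda}$. So \eqref{eq:Da} gives
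\[
\mathcal F(g)\cdot1\le(ca_+-\vartheta\|g\|)M_{-\lambda}(g)\qquad\text{if }\|g\|\ge M .
\]
Lemma \ref{lem:zero} provides a zero $g_n$ with $\|g_n\|\le\max\{M,ca_+/\vartheta\}$.

Let $\varphi\in\mathcal D_c$ and $x\ge2\eps$. By the mean value theorem, $S_\eps\varphi(x)=\frac{x-\eps}\xi S\varphi(\xi)$ for some $\xi\in(x-\eps,x)$. The function $S\varphi$ is uniformly continuous and $O(x^\lambda)$ at the origin. It follows that $S_\eps\varphi-S\varphi\to0$ uniformly on $\Lambda_n$. The same is true of $\partial_\eps\varphi-\varphi'$. Taking $\varphi=x\chi(x)$ in \eqref{eq:F} shows that $\sigma_n$ is bounded, and \eqref{eq:approx} follows.

Finally take $\theta=x^\lambda$, so that $\varphi=x$ on $\Lambda_n$. Then $Q(g_n,\varphi)\le0$, $\partial_\eps\varphi\le1$, and $S_\eps\varphi\ge2^{-1-\lambda}x^\lambda$ for $x\ge2\eps$. Hence $M_\lambda(g_n)$ is bounded.
\end{proof}

\subsection{Passage to the limit}
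\begin{proposition}\label{prop:ex}
If $b^*M^2\le1$, there is a profile with $M_a(\Phi)=M$, or a profile with $M_a(\Phi)\ge M$ and $M_{-\lambda}(\Phi)<\infty$.
\end{proposition}
\begin{proof}
The measures $g_n$ are tight on $[0,\infty)$. Along a subsequence, $g_n\to g+\ell\delta_0$ weakly, where $g$ is a measure on $\Rs$ and $\ell\ge0$. Since $\|g_n\|\ge M-\sigma_n/n$, we have $\|g\|+\ell\ge M$. If $\ell=0$, we can pass to the limit in \eqref{eq:approx}, because $bD_\varphi$ is bounded and continuous on $\Rs^2$. In that case $g$ solves \eqref{eq:g} with $c=1/M$. After a further extraction, one of two cases occurs.

\medskip\noindent\textbf{Case 1: $\sigma_n>0$ for all $n$.} Then $\|g_n\|<M$, so $\|g\|+\ell=M$. Extend $b$ by the value $b^*$ on the axes. By \eqref{eq:axis}, the function $-bD_{\varphi_\beta}=b|D_{\varphi_\beta}|$ is bounded and upper semicontinuous on $[0,\infty)^2$. Therefore \eqref{eq:approx} and $\sigma_n\ge0$ give
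\[
c\ell+\int(c\varphi_\beta'-S\varphi_\beta)\,\der g\le\limsup_{n}\big(-Q(g_n,\varphi_\beta)\big)\le-Q(g,\varphi_\beta)+b^*\ell\int|1-\varphi_\beta'|\,\der g .
\]
Letting $\beta\to0$, we obtain by dominated convergence
\[
\ell/M\le b^*\ell\,(M-\ell).
\]
As $b^*M\le1/M$, this forces $\ell=0$. Hence $x^{-a}g$ is a profile with $M_a=M$.

\medskip\noindent\textbf{Case 2: $\sigma_n=0$ for all $n$.} Take $\theta=1/x$ in \eqref{eq:F}, so that $\varphi=x^{-\lambda}$ on $\Lambda_n$. Then
\[
Q(g_n,\varphi)\le0,\qquad\partial_\eps\varphi\le-\lambda(2x)^{-1-\lambda},\qquad-S_\eps\varphi\le\frac1{\lambda x}.
\]
Thus $M_{-1-\lambda}(g_n)\le CM_{-1}(g_n)$, and by H\"older's inequality both moments are bounded. Hence $\ell=0$, $M_{-1}(g)<\infty$ and $\|g\|\ge M$.

It remains to normalize. Let $\tilde g$ be $s$ times the image of $g$ under $x\mapsto rx$, where $r=s^{1/\lambda}$. Testing \eqref{eq:g} with $\varphi(rx)/r$ shows that $\tilde g$ solves \eqref{eq:g} with $sc$ in place of $c$. Choose $s$ such that $s^2c\|g\|=1$. Then $\Phi=x^{-a}\tilde g$ is a profile, with $M_a(\Phi)=(M\|g\|)^{1/2}\ge M$ and $M_{-\lambda}(\Phi)=M_{-1}(\tilde g)<\infty$.
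\end{proof}

Proposition \ref{prop:ex}, together with (a) and (b), proves Theorem \ref{thm:class}.

\section{Properties of the profiles and non-existence results}\label{sec:prop}
In this section $\Phi$ is any profile, $g=x^a\Phi$, $M=\|g\|$ and $c=1/M$.

\subsection{Properties of the self-similar profiles}
\begin{lemma}\label{lem:flux}
We have $M_\lambda(g)=1$, and \eqref{eq:g} holds for all $\varphi\in\mathcal D$. Moreover, as measures on $\Rs$,
\begin{equation}\label{eq:flux}
\Big(cz-\frac{z^{1+\lambda}}\lambda\Big)g(\der z)=\Big[\int_{(0,z)}(c-x^\lambda)\,g(\der x)-J(z)\Big]\der z,
\end{equation}
where $J(z)=\iint_{x<z<x+y}b\,(1+x/y)\,g(\der x)g(\der y)$.
\end{lemma}
\begin{proof}
Let $\varphi\in\mathcal D$. Apply \eqref{eq:g} to $\varphi(x)[\chi(\beta x)-\chi(x/\beta)]$ and let $\beta\to0$. By dominated convergence, \eqref{eq:g} holds for $\varphi$ whenever $|x^{-a}\varphi|+|S\varphi|$ is $g$-integrable.

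This applies to $\varphi=x^a(1-e^{-sx^\lambda})/s$, for which $S\varphi=x^\lambda e^{-sx^\lambda}$. As $s\to0$, we have $\varphi'\to1$ and $D_\varphi\to0$ boundedly. Hence $M_\lambda(g)=cM=1$. The integrability condition therefore holds for every $\varphi\in\mathcal D$.

For $\varphi=x\psi$ we have $S\varphi-c\varphi'=(x^\lambda-c)\psi+(x^{1+\lambda}/\lambda-cx)\psi'$. Taking $\psi(x)=\int_x^\infty\kappa(z)\,\der z$ with $\kappa\in C_c(\Rs)$ and using \eqref{eq:Qpsi} gives \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
\textbf{Step 1: large sizes.} We have $M_1(\Phi)=M_\lambda(g)=1$. The exponential bound follows the method of \cite{FL2}. Let $r^\lambda\ge\max\{c,2\lambda c\}$. For $z\ge r$, the integral in \eqref{eq:flux} equals $\int_{[z,\infty)}(x^\lambda-c)\,\der g\ge0$. So $g(\der z)\le2\lambda z^{-1-\lambda}J(z)\,\der z$ on $[r,\infty)$. Also
\[
\Big(1+\frac xy\Big)\int_{(x,x+y)\cap[r,\infty)}z^{-1-\lambda}\,\der z\le\Big(1+\frac1\lambda\Big)r^{-\lambda}.
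\]
Consequently $E(s)=\int e^{s\min\{x,n\}}\der g$ satisfies $E(s)\le Me^{sr}+Cr^{-\lambda}E(s)^2$, with $C$ independent of $r$, $s$ and $n$. Fix $r$ with $9CMr^{-\lambda}<1$. Then $E(s)\ne3M$ as long as $e^{sr}\le2$. Since $E$ is continuous and $E(0)=M$, we get $E(s)<3M$ for these $s$. Letting $n\to\infty$ proves the first assertion.

\medskip\noindent\textbf{Step 2: regular profiles.} A regular profile clearly has $M_{-\lambda}(\Phi)=M_{-1}(g)<\infty$. Conversely, assume that $M_{-1}(g)<\infty$, so that $G(z)/z\to0$ as $z\to0$. By \eqref{eq:flux}, $G$ is locally absolutely continuous on $(0,\rho)$, and $(c-z^\lambda/\lambda)zG'\le cG$ there. Thus
\[
z\mapsto z^{-1}(c-z^\lambda/\lambda)^{1/\lambda}G(z)
\]
is non-negative and non-increasing on $(0,\rho)$, and it tends to $0$ at the origin. It therefore vanishes.

\medskip\noindent\textbf{Step 3: singular profiles.} We use the Bernstein transform, as in \cite{MP}. Let
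\[
w(p)=\int\frac{1-e^{-px}}x\,g(\der x),\qquad\nu_p(\der x)=\frac{1-e^{-px}}{x\,w(p)}\,g(\der x).
\]
By Step 2, $w(p)\to\infty$ as $p\to\infty$. So the probability measures $\nu_p$ satisfy $\int_{[\beta,\infty)}(1+x^\lambda)\,\der\nu_p\to0$ for every $\beta>0$. Taking $\varphi=(1-e^{-px})/p$ in \eqref{eq:g} gives
\begin{equation}\label{eq:w}
c\,\frac{pw'(p)}{w(p)}=\iint b(x,y)(1-e^{-py})\,\nu_p(\der x)g(\der y)+O\big(M_\lambda(\nu_p)\big).
\end{equation}
Here we used $|pS\varphi|\le Cx^{\lambda-1}(1-e^{-px})$. The last term tends to $0$. By Fatou's lemma,
\begin{equation}\label{eq:wlim}
b_*M^2\le\liminf_{p\to\infty}\frac{pw'}w\le\limsup_{p\to\infty}\frac{pw'}w\le b^*M^2 .
\end{equation}
Under \eqref{eq:A}, it follows that $w$ is regularly varying at infinity with index $M^2$. Then $w'(p)=\int e^{-px}\der g$ is regularly varying with index $M^2-1$. Karamata's Tauberian theorem \cite[Section 1.7]{BGT} gives $G(1/p)\sim w'(p)/\Gamma(2-M^2)$, which proves the claimed regular variation.

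\medskip\noindent\textbf{Step 4: $M=1$.} We may assume that $\alpha\le1/2$. The function $u=w/p$ satisfies $u\sim w'\sim G(1/p)$, so it is slowly varying and tends to $0$. Put $k(s)=\min\{s,1/s\}^\alpha$. Distinguishing the positions of $px$ and $py$ relative to $1$, we find
\[
|b(x,y)-1|\min\{1,(px)^{-1}\}\min\{1,py\}\le Ck(px)k(py).
\]
Multiplying \eqref{eq:w} by $u$ therefore gives
\[
w'=u(1-w')+O\Big(\Big(\int k(px)\,\der g\Big)^2\Big)+O(p^{-\min\{\lambda,1\}}).
\]
Now $\int k(px)\,\der g=-\int_0^\infty k'(s)G(s/p)\,\der s$ and $\int_0^\infty k'=0$. Moreover $G(s/p)/G(1/p)\to1$, and this ratio is at most $C(1+s^{\alpha/2})$ by Potter's bound \cite[Theorem 1.5.6]{BGT}. Hence $\int k(px)\,\der g=o(u)$, and both error terms are $o(u^2)$. Since $w'=u+pu'$, we obtain $pu'(1+u)=-u^2+o(u^2)$. Thus $1/u\sim\log p$.
\end{proof}

\subsection{Non-existence results}
\begin{proof}[Proof of Theorem \ref{thm:ex}]
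The first assertion follows from Proposition \ref{prop:ex} and Theorem \ref{thm:prop}(2).

Let $\Phi$ be regular, and take $\varphi\in\mathcal D$ equal to $x^a$ on $[\rho,\infty)$. Then $S\varphi=0$ on the support of $g$. By \eqref{eq:g} and \eqref{eq:Da},
\[
-caM_{-\lambda}(g)\le-\vartheta MM_{-\lambda}(g),
\]
that is, $M^2\le a/\vartheta$. If $\Phi$ is singular, the concavity of $w$ gives $pw'\le w$. Then \eqref{eq:wlim} gives $b_*M^2\le1$.
\end{proof}

\section{The stationary equation for the small clusters}\label{sec:inner}
\begin{proof}[Proof of Theorem \ref{thm:inner}]
In terms of the finite measure $g=x^af$, the equation reads
\begin{equation}\label{eq:innerw}
Q(g,\varphi)-M\int\frac\varphi x\,\der g+\int\varphi\,\der\eta=0 .
\end{equation}
The cut-offs used in Lemma \ref{lem:flux} extend it to all $\varphi\in\mathcal D$. The choice $\varphi=x$ gives
\begin{equation}\label{eq:bal}
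M\|g\|=1 .
\end{equation}

\noindent\textbf{Necessity.} The support of $g$ is unbounded. Otherwise, take $0\le\varphi\in\mathcal D$ that is positive exactly beyond the largest point of the support. Then the left side of \eqref{eq:innerw} is positive.

For $z\ge\max\{L,r\}$ let $\psi(x)=1-\chi(x/z)$. Use \eqref{eq:innerw} and \eqref{eq:Qpsi} with $\varphi=x\psi$, and keep only the pairs with $x\le r$. This gives
\[
M\int\psi\,\der g\ge g((0,r])\,\Big(\inf_{x\le r,\ y\ge z}b(x,y)\Big)\int\psi\,\der g .
\]
Divide by $\int\psi\,\der g>0$, let $z\to\infty$, and then let $r\to\infty$. We get $M\ge\|g\|=1/M$.

\medskip\noindent\textbf{Sufficiency.} Let $\eta_n$ be obtained from $\eta$ by rounding sizes up to $\Lambda_n$, with $n\ge L$. For measures $g$ on $\Lambda_n\cap[1,n]$, define $\mathcal F(g)\cdot\theta$ as the left side of \eqref{eq:innerw} with $\eta_n$ in place of $\eta$. As before, $\varphi=x^a\theta$ is extended by zero beyond $n$. A component of $\mathcal F(g)$ is non-negative when the same component of $g$ vanishes. Also
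\[
\mathcal F(g)\cdot x^\lambda\le M_1(\eta_n)-M\|g\|,\qquad\|g\|\ge n^{-\lambda}M_\lambda(g).
\]
Lemma \ref{lem:zero}, with weights $x^\lambda$, provides a zero $g_n$. It satisfies $M\|g_n\|\le M_1(\eta_n)\to1$.

Along a subsequence, $g_n\to g+\ell\delta_\infty$ weakly on the compact space $[1,\infty]$, and $M(\|g\|+\ell)\le1$. For $\varphi\in C_c^1(\Rs)$, the function $bD_\varphi$ extends continuously to $[1,\infty]^2$, with value $-\varphi(x)/x$ at $(x,\infty)$. So $g$ solves \eqref{eq:innerw} with $M+\ell$ in place of $M$. By \eqref{eq:bal}, $(M+\ell)\|g\|=1$. Subtracting the two relations gives $M\ell\le\ell\|g\|=\ell/(M+\ell)$. If $M\ge1$, this forces $\ell=0$.
\end{proof}

\section{Long time behavior of the solutions}\label{sec:dyn}
Throughout this section \eqref{eq:A} holds, $f$ solves \eqref{eq:main} and $g(t)=x^af(t)$. We put
\[
N(t)=\|g(t)\|,\qquad G(r,t)=g(t,[1,r]),\qquad H(r,t)=N(t)-G(r,t).
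\]
Since $N\le M_1(f)$ and $|D_\varphi|\le6\|\varphi\|_\infty$ on $[1,\infty)^2$, the map $t\mapsto f(t)$ is locally Lipschitz in total variation. As $a<1$ and $M_1(f)$ is locally bounded, $t\mapsto g(t)$ is continuous in total variation. Hence
\begin{equation}\label{eq:weak}
\frac{\der}{\der t}\int\varphi\,\der f=Q(g,\varphi)+\int\varphi\,\der\eta
\end{equation}
holds in the classical sense for bounded Borel $\varphi$. By truncation it also holds for Lipschitz $\varphi$. In particular $M_1(f(t))=M_1(f(0))+t$. Until Section \ref{sec:limit}, the quantity $|\cdot|_*$ is computed on $[1,\infty)$.

\subsection{Upper bounds}
Write $X=x^\lambda$. For $Z\ge0$ and a fixed $\delta\in(0,1]$ let
\[
\omega(x)=\frac{X^\delta}{(Z+X)^{1+\delta}},\qquad h(x)=x\,\omega(x),
\]
\[
Y(Z,t)=\int h\,\der f=\int\Big(\frac X{Z+X}\Big)^{1+\delta}\der g,\qquad P(Z,t)=\int\omega\,\der g .
\]
The function $Y$ is non-increasing in $Z$, with $Y(0,t)=N(t)$ and $Y\le M_1(f(t))/Z$. We have $\int h\,\der\eta\le C(1+Z)^{-1-\delta}$, and direct computation gives
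\begin{equation}\label{eq:h}
h'=\omega\,\frac{(1+\lambda\delta)Z+aX}{Z+X},\qquad-\partial_ZY=(1+\delta)\int\frac{X^{1+\delta}}{(Z+X)^{2+\delta}}\,\der g\le2P .
\end{equation}
Let $x\le y$. By \eqref{eq:D}, $D_h=(1+x/y)(h'(\xi)-\omega(x))$ for some $\xi\in(y,x+y)$. Hence
\begin{equation}\label{eq:pair1}
D_h(x,y)\le C\omega(y)-\omega(x).
\end{equation}
In the region $X\ge kZ$, with $k\ge1$, we have $|\omega-x^{-\lambda}|+|h'-ax^{-\lambda}|\le Cx^{-\lambda}/k$. Comparison with \eqref{eq:Da} gives
\begin{equation}\label{eq:pair2}
bD_h(x,y)\le-(\vartheta-C/k)(x^{-\lambda}+y^{-\lambda})\qquad\text{if }y^\lambda\ge x^\lambda\ge kZ .
\end{equation}
The constants in \eqref{eq:pair1} and \eqref{eq:pair2} depend only on $K$.

\begin{proposition}\label{prop:N}
$N^*:=\sup_{t\ge0}N(t)$ is finite.
\end{proposition}
\begin{proof}
Take $\delta=1$, and fix $k$ such that $C/k\le\vartheta/2$ in \eqref{eq:pair2}. Let $G_0=g(t,\{X<kZ\})$ and $H_0=N-G_0$. Use \eqref{eq:pair2} and $\omega\le x^{-\lambda}$ when both clusters have $X\ge kZ$, and use \eqref{eq:pair1} otherwise. This gives
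\begin{equation}\label{eq:crude}
\partial_tY\le(CG_0-c_0H_0)P+C(1+Z)^{-2},\qquad c_0=\min\{c_2,\vartheta/2\}.
\end{equation}

Let $B(Z)=A_0+(1+Z)^{-1}$ with $A_0>N(0)$. Suppose that the inequality $Y<B$ fails at some point. Since $Y\le M_1(f(t))/Z$, there are a first time $t>0$ and some $Z\ge0$ with $Y(Z,t)=B(Z)$. At this point $\partial_tY\ge0$ and $Y(\cdot,t)\le B$.

Comparing right derivatives in $Z$ and using \eqref{eq:h} gives $2P\ge(1+Z)^{-2}$. Moreover
\[
\Big(1-\frac{k^2}{(1+k)^2}\Big)G_0\le N(t)-Y(Z,t)\le B(0)-B(Z)\le1 .
\]
So $G_0\le C$ and $H_0\ge A_0-C$, with $C$ independent of $A_0$. Now \eqref{eq:crude} gives $\partial_tY\le(C-c_0A_0)P$, which is negative if $A_0$ is large. This is a contradiction. Hence $N\le A_0+1$.
\end{proof}

Take $\varphi=x\one_{\{x\le r\}}$ in \eqref{eq:weak}. Using \eqref{eq:Qpsi} and $0\le\int\varphi\,\der f\le r^\lambda N^*$, we obtain for every time interval $I$
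\begin{equation}\label{eq:absorb}
\int_I\iint_{x\le r<y}b\,\der g\,\der g\,\der t\le|I|+r^\lambda N^* .
\end{equation}

\begin{proposition}\label{prop:H}
$\displaystyle A_\infty:=\lim_{r\to\infty}\sup_{t\ge0}H(r,t)\le A$.
\end{proposition}
\begin{proof}
Suppose that $A_\infty>A$. Fix $\delta\in(0,1]$ such that
\[
q:=\max\{1+\lambda\delta,\,a/\vartheta\}<A_\infty^2 .
\]
For all $r$ and $Z>0$ we have
\begin{equation}\label{eq:YH}
(1+Zr^{-\lambda})^{-2}H(r,t)\le Y(Z,t)\le H(r,t)+N^*r^\lambda/Z .
\end{equation}
So $\sup_tY(Z,t)$ decreases to $A_\infty$ as $Z\to\infty$.

\medskip\noindent\textbf{Step 1: choice of scales and times.} Given $j\ge1$, choose $Z_*\ge j$ such that
\[
\sup_tY(Z_*,t)\le A_\infty+1/j,\qquad Y(Z_*,0)<A_\infty-1/j .
\]
Choose $\Gamma\ge1$ with $\Gamma Z_*^{-\delta/2}>N^*$, and let $B(Z)=A_\infty-1/j+\Gamma Z^{-\delta/2}$. Then $Y<B$ if $t=0$ or $Z\le Z_*$. On the other hand, $\sup_tY(Z,t)>B(Z)$ for large $Z$. So there is a first time $t_j$ at which $Y(\cdot,t_j)$ touches $B$, at some point $Z_j>Z_*$.

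At $(Z_j,t_j)$ we have $|Y-A_\infty|\le1/j$, hence $\Gamma Z_j^{-\delta/2}\le2/j$. We also have $\partial_ZY=B'$ there. Consequently
\begin{equation}\label{eq:touch}
\tfrac\delta2Z_j^{-\delta/2}\le-Z_j\partial_ZY(Z_j,t_j)\le1/j,\qquad Y(Z_j,t)\le Y(Z_j,t_j)\quad\text{for }t\le t_j .
\end{equation}
Finally $t_j\to\infty$, because $Y\le M_1(f(t))/Z$.

By \eqref{eq:h} and \eqref{eq:touch}, $g(t_j,\{Z_j/k\le X\le kZ_j\})\to0$ for every $k$. As $Y(Z_j,t_j)\to A_\infty$, it follows that $Y(kZ_j,t_j)\to A_\infty$ for every $k\ge1$.

Fix $T_0>0$ and let $I_j=[t_j-T_0,t_j]$. Since $|h|_*\le C/Z$, we have $|\partial_tY|\le C/Z$. Thus $Y(kZ_j,t)\to A_\infty$ uniformly on $I_j$, for every $k\ge1$. By \eqref{eq:YH} and a diagonal argument, there are $k_j\to\infty$ such that
\begin{equation}\label{eq:far}
g(t,\{X\ge k_jZ_j\})\to A_\infty\qquad\text{uniformly for }t\in I_j .
\end{equation}

\medskip\noindent\textbf{Step 2: a differential inequality.} Fix $\eps>0$, and fix $r$, independent of $T_0$, with $\sup_tH(r,t)\le A_\infty+\eps$. From now on $Z=Z_j$, $t\in I_j$, and $o(1)$ refers to $j\to\infty$. Call $x$ \emph{small} if $x\le r$, \emph{large} if $X\ge k_jZ$, and \emph{intermediate} otherwise. By \eqref{eq:far}, the intermediate sizes have $g$-mass at most $2\eps$ for large $j$. Put
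\[
\tilde\omega=\omega\,\frac{Z+\vartheta X}{Z+X},\qquad\tilde P(t)=\int\tilde\omega\,\der g .
\]
Then $\vartheta\omega\le\tilde\omega\le\omega$ and $|x\tilde\omega'|\le C\tilde\omega$. By \eqref{eq:h}, $h'\le q\tilde\omega$.

We bound $bD_h(x,y)$ for $x\le y$. Below, $C$ does not depend on $\eps$, $r$ or $T_0$, while $C'$ may depend on them. Neither depends on $j$.
\begin{itemize}
\item If $x$ is small, then $bD_h\le(1+\eps)q\tilde\omega(y)+C'Z^{-1-\delta}$. Indeed, $bD_h\le b(1+x/y)q\tilde\omega(\xi)$ with $y<\xi<y+r$. By \eqref{eq:A}, this is at most $(1+\eps)q\tilde\omega(y)$ once $y$ exceeds a threshold depending only on $r$ and $\eps$. Below that threshold it is at most $C'Z^{-1-\delta}$.
\item If $x$ and $y$ are intermediate, then $bD_h\le C\tilde\omega(y)$ by \eqref{eq:pair1}.
\item If $X\ge\sqrt{k_j}Z$, then $bD_h\le-(1-o(1))(\tilde\omega(x)+\tilde\omega(y))$. This follows from \eqref{eq:pair2}, since $\tilde\omega\le(\vartheta+o(1))x^{-\lambda}$ in that region. It covers in particular the case of two large sizes.
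\item If $x$ is intermediate and $y$ is large, then $bD_h\le C\tilde\omega(y)-(1-o(1))\tilde\omega(x)$. For $X\ge\sqrt{k_j}Z$ this follows from the previous case. Otherwise $x/y=o(1)$, and it follows from \eqref{eq:A} and \eqref{eq:pair1}.
\end{itemize}
We integrate these bounds, using \eqref{eq:far} and the fact that $\tilde\omega\le C'Z^{-1-\delta}$ on the small sizes. The result is
\begin{equation}\label{eq:sharp}
\partial_tY\le\big[(1+\eps)q\,G(r,t)-A_\infty+C\eps+o(1)\big]\tilde P(t)+C'Z^{-1-\delta}.
\end{equation}

\medskip\noindent\textbf{Step 3: averaging in time.} Since $\delta\le1$, we have $|x^a\tilde\omega|_*\le C\sup_{x\ge1}x^{-\lambda}\omega\le CZ^{-1-\delta}$. So \eqref{eq:weak} gives $|\tilde P'|\le CZ^{-1-\delta}$. By \eqref{eq:h} and \eqref{eq:touch}, $\tilde P(t_j)\ge\frac{\vartheta\delta}4Z^{-1-\delta/2}$. Therefore
\[
\tilde P(t)=(1+o(1))\tilde P(t_j)\quad\text{on }I_j,\qquad Z^{-1-\delta}=o(\tilde P(t_j)).
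\]
By \eqref{eq:A}, \eqref{eq:absorb} and \eqref{eq:far},
\[
(A_\infty-o(1))\int_{I_j}G(r,t)\,\der t\le T_0+r^\lambda N^* .
\]
Integrate \eqref{eq:sharp} over $I_j$. The left side is non-negative by \eqref{eq:touch}. Dividing by $T_0\tilde P(t_j)$ and letting $j\to\infty$, we get
\[
0\le\frac{(1+\eps)q}{A_\infty}\Big(1+\frac{r^\lambda N^*}{T_0}\Big)-A_\infty+C\eps .
\]
Letting $T_0\to\infty$ and then $\eps\to0$ gives $A_\infty^2\le q$, a contradiction.
\end{proof}

\subsection{The limit equation}\label{sec:limit}
The measure $g_T(\tau)=x^af_T(\tau)$ is the image of $g(T\tau)$ under $x\mapsto xT^{-1/\lambda}$. It satisfies $\|g_T(\tau)\|=N(T\tau)\le N^*$ and $M_\lambda(g_T(\tau))=\tau+O(1/T)$. For $\varphi\in\mathcal D_c$, apply \eqref{eq:weak} to $T^{1/\lambda}\varphi(xT^{-1/\lambda})$. This gives
\begin{equation}\label{eq:resc}
\frac{\der}{\der\tau}\int x^{-a}\varphi\,\der g_T=Q(g_T,\varphi)+\varphi'(0)+o(1)\qquad\text{as }T\to\infty .
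\end{equation}
The right side is bounded. By the Arzel\`a--Ascoli theorem, along a subsequence $g_T(\tau)\to\bar g(\tau)$ vaguely, locally uniformly in $\tau\ge0$, and $\bar g(0)=0$. We may also assume that $N(T\tau)$ converges weak-$*$ in $L^\infty(0,\infty)$ to some $\bar N(\tau)$. Put
\[
F=x^{-a}\bar g,\qquad M(\tau)=\|\bar g(\tau)\|,\qquad\ell=\bar N-M\ge0 .
\]
Proposition \ref{prop:H} gives $M(\tau)\le A$.

\begin{proposition}\label{prop:limit}
We have $\ell M=1$ almost everywhere. The family $F$ is a weak solution of \eqref{eq:outer}, and $M_1(F(\tau))=\tau$.
\end{proposition}
\begin{proof}
For fixed $\tau$, the measures $g_T(\tau)$ are tight on $[0,\infty)$. Each of their weak limit points is $\bar g(\tau)$ plus a multiple of $\delta_0$. Let $\varphi\in\mathcal D_c$ and $v=\varphi'-\varphi'(0)$. By \eqref{eq:axis},
\[
bD_\varphi(x,y)=v(x)+v(y)+R(x,y),
\]
where $R$ is bounded and continuous on $[0,\infty)^2$ and vanishes on both axes. Hence
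\[
Q(g_T,\varphi)=N(T\tau)\int v\,\der g_T+\frac12\iint R\,\der g_T\,\der g_T .
\]
Both integrals converge boundedly for every $\tau$, since $v(0)=0$. So $Q(g_T,\varphi)$ converges weak-$*$ to $Q(\bar g,\varphi)+\ell\int v\,\der\bar g$. Then \eqref{eq:resc} gives
\begin{equation}\label{eq:lim}
\int\varphi\,\der F(\tau)=\int_0^\tau\Big[Q(\bar g,\varphi)+\ell\int\varphi'\,\der\bar g+\varphi'(0)(1-\ell M)\Big]\der s .
\end{equation}
Take $\varphi=\varphi_\beta$ and let $\beta\to0$. We get $\int_0^\tau(1-\ell M)\,\der s=0$ for all $\tau$, so $\ell=1/M$ almost everywhere. With this, \eqref{eq:lim} is the weak form of \eqref{eq:outer}. Letting $\beta\to\infty$ instead gives $M_1(F(\tau))=\tau$.
\end{proof}

\subsection{Lower bounds}
\begin{lemma}\label{lem:G}
For every $\eps\in(0,1)$ there are $r_0$ and $T_0$ such that
\[
\int_t^{t+T_0}G(r_0,s)\,\der s\ge(1-\eps)T_0/A\qquad\text{for all }t\ge0 .
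\]
\end{lemma}
\begin{proof}
Let $\eps'>0$. By Proposition \ref{prop:H}, choose $r_1\ge L$ with $\sup_tH(r_1,t)\le A+\eps'$. Choose $k\ge1$ such that $b(1+x/y)\le1+\eps'$ for $y\ge kx$. Let $r_0=2r_1e^\Gamma$ with $\Gamma>0$. Let $\psi$ be continuous, equal to $1$ on $[1,2r_1]$, equal to $0$ on $[r_0,\infty)$, and affine in $\log x$ in between.

The quantity $b(1+x/y)[\psi(x)-\psi(x+y)]$ vanishes unless $x\le r_0$ and $x+y>2r_1$. If moreover $y\ge kx$, then $y>r_1$ and the quantity is at most $1+\eps'$. If $y<kx$, it is at most
\[
c_1\Gamma^{-1}(1+x/y)\log(1+y/x)\le c_1(1+k)/\Gamma .
\]
So \eqref{eq:Qpsi} and \eqref{eq:weak} give
\[
\frac{\der}{\der t}\int x\psi\,\der f\ge1-\Big[(1+\eps')(A+\eps')+\frac{c_1(1+k)N^*}\Gamma\Big]G(r_0,t).
\]
Since $0\le\int x\psi\,\der f\le r_0^\lambda N^*$, it suffices to take $\eps'$ small, then $\Gamma$ large, and then $T_0$ large.
\end{proof}

\begin{lemma}\label{lem:pos}
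For every integer $m\ge1$ there is $\kappa_m>0$ such that $f(t)\ge\kappa_m\eta^{*m}$ for $t\ge m$. Here $\eta^{*m}$ is the $m$-fold convolution, which is supported in $[m,mL]$.
\end{lemma}
\begin{proof}
The loss rate $\int K(x,y)f(t,\der y)$ is at most $2c_1N^*x^a$, and $K$ is bounded below on compact sets. For Borel sets $E\subset[1,mL]$ it follows that
\[
\frac{\der}{\der t}f(t,E)\ge-Cf(t,E)+\eta(E)+C^{-1}(f*f)(t,E),
\]
with $C$ depending on $m$. The claim follows by induction on $m$.
\end{proof}

\begin{proposition}\label{prop:lower}
$M(\tau)\ge1/A$ for a.e.\ $\tau$.
\end{proposition}
\begin{proof}
Fix $\eps\in(0,1)$, and take $r_0$ and $T_0$ from Lemma \ref{lem:G}. Let $r\ge r_0$, $\beta>0$ and $\chi_T(x)=\chi(x/(\beta T^{1/\lambda}))$. For large $T$ we have $N(t)=G(r,t)+U(t)+V(t)$, where
\[
U(t)=\int_{x>r}\chi_T\,\der g,\qquad V(t)=\int(1-\chi_T)\,\der g .
\]

\noindent\textbf{Step 1: $U$ cannot decrease quickly.} Apply \eqref{eq:weak} to $\varphi=x^a\chi_T\one_{\{x>r\}}$, and let $x\le y$. If $y\le r$, then $D_\varphi\ge0$. If $y>r$, we use \eqref{eq:D} with the bounds
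\[
\varphi'\ge-|a|r^{-\lambda}\chi_T(y)-C\beta^{-\lambda}/T\ \text{ on }[y,2y],\qquad\varphi(x)/x\le r^{-\lambda}\chi_T(x)\one_{\{x>r\}} .
\]
This gives $U'\ge-C_1r^{-\lambda}U-C_1\beta^{-\lambda}/T$, where $C_1$ depends only on $K$, $\chi$ and $N^*$.

Now fix $r$ so large that $C_1r^{-\lambda}T_0\le\eps$ and that $b(x,y)\ge1-\eps$ for $x\le r_0$, $y>r$. Then
\[
U(s)\ge(1-\eps)U(t)-O(1/T)\qquad\text{for }t\le s\le t+T_0 .
\]
Let $I\subset[0,\infty)$ be a bounded interval. By Fubini's theorem and Lemma \ref{lem:G}, as $T\to\infty$,
\begin{align}
\int_{TI}G(r_0,t)U(t)\,\der t&=\frac1{T_0}\int_{TI}\int_t^{t+T_0}G(r_0,s)U(s)\,\der s\,\der t+O(1)\nonumber\\
&\ge\frac{(1-\eps)^2}A\int_{TI}U(t)\,\der t-O(1).\label{eq:GU}
\end{align}

\noindent\textbf{Step 2: the mass balance.} By the choice of $r$ and \eqref{eq:A},
\[
\iint_{x\le r<y}b\,\der g\,\der g\ge(1-\eps)G(r_0,t)U(t)+(1-o(1))G(r,t)V(t).
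\]
Along a further subsequence, $G(r,T\tau)$ converges weak-$*$ to some $\ell_r(\tau)$. Also $V(T\tau)$ converges pointwise to
\[
V_\beta(\tau)=\int(1-\chi(x/\beta))\,\bar g(\tau,\der x).
\]
So $U(T\tau)$ converges weak-$*$ to $\bar N-\ell_r-V_\beta$. Combining \eqref{eq:absorb} on $TI$ with \eqref{eq:GU}, and using that $I$ is arbitrary, we get
\[
(1-\eps)^3A^{-1}(\bar N-\ell_r-V_\beta)+\ell_rV_\beta\le1\qquad\text{a.e.}
\]
Let $\beta\to0$. Then $V_\beta\to M$, and $1=\ell M$ by Proposition \ref{prop:limit}. Hence
\[
(1-\eps)^3A^{-1}(\ell-\ell_r)\le(\ell-\ell_r)M\qquad\text{a.e.}
\]
By Lemma \ref{lem:pos} with $m>r$, for $t\ge m$ and large $T$ the function $U(t)$ is bounded below by a positive constant independent of $\beta$. Thus $\ell-\ell_r>0$ a.e., and $M\ge(1-\eps)^3/A$ a.e. Since $\eps$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
The first assertion is Proposition \ref{prop:N}. The second follows from Propositions \ref{prop:H}, \ref{prop:limit} and \ref{prop:lower}. If $A=1$, then $M=\ell=1$ and $\bar N=2$ a.e., for every subsequence. Hence $T^{-1}\int_0^TN(t)\,\der t=\int_0^1N(T\tau)\,\der\tau\to2$.
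\end{proof}

\subsection{The kernel $1/x+1/y$}
\begin{proof}[Proof of Theorem \ref{thm:solv}]
Here $a=0$ and $b=1$. Let $F$ be a weak solution of \eqref{eq:outer} with $M_1(F(\tau))=\tau$ and $\|F(\tau)\|=M$ for a.e.\ $\tau$, where $M>0$ is a constant. The cut-offs of Lemma \ref{lem:flux} allow the test function $1-e^{-px}$. Put $W(\tau,p)=\int(1-e^{-px})F(\tau,\der x)$. For a.e.\ $\tau$ we have $0\le W\le M$ and
\[
\int e^{-px}\,\der F=M-W,\qquad\int\frac{1-e^{-px}}x\,\der F=\int_0^p(M-W(\tau,p'))\,\der p' .
\]
Therefore
\[
W(\tau,p)=\int_0^\tau\Big[\frac pM\big(M-W(s,p)\big)-W(s,p)\int_0^p\big(M-W(s,p')\big)\,\der p'\Big]\der s .
\]
For each $p_0$, the integrand is Lipschitz in $W$ with respect to the supremum norm on $0\le p\le p_0$. By Gr\"onwall's lemma, $W$ is determined by $M$. So is $F$, since $\partial_pW$ is the Laplace transform of $xF$.

By Theorem \ref{thm:prop}, every profile with $M_0(\Phi)=M$ yields such a solution through \eqref{eq:ansatz}. Hence there is at most one profile for each $M$. By Theorem \ref{thm:ex}, there is one exactly when $M\in(0,1]$.

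By Theorem \ref{thm:dyn}, every limit point of $f_T$ is a solution of the above kind with $M=1$. It is therefore the self-similar solution with profile $\Phi_1$, and the whole family $f_T$ converges. Taking $\tau=1$ finishes the proof.
\end{proof}

\end{document}
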